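\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ex}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{\bf A dimension-free remainder term in the hyperbolic van der Waerden inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a homogeneous real stable polynomial of degree $n$ in $n$ variables, with nonnegative coefficients and positive capacity. Gurvits showed that its coefficient of $x_1\cdots x_n$ is at least $\frac{n!}{n^n}\Cp(q)$. We prove that this coefficient is at least
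$$\frac{n!}{n^n}\,\Cp(q)\,e^{\Delta(q)/300},$$
where $\Delta(q)\in[0,n-1]$ is a squared distance from the spectra of $q$ to those of the extremal polynomials. For a doubly stochastic matrix, $\Delta$ is the squared Frobenius distance to the uniform matrix; the previous constant there was of order $1/n$.

As $n\to\infty$, we replace $1/300$ by the optimal constant $\frac12-o(1)$ for all permanents, all mixed discriminants, and all stable polynomials whose spectra are uniformly small. We also obtain an asymptotically exact small rank bound. As an application, the conjecture on the minimum permanent with zero diagonal is proved for all large $n$.
\end{abstract}

\section{Hyperbolic polynomials}

A real form $p$ of degree $m$ is \emph{hyperbolic} in the direction $x$ if $p(x)>0$ and, for every real vector $v$,
$$p(x+tv)=p(x)\prod_{j=1}^m(1+t\mu_j)$$
with real $\mu_j$. We call the $\mu_j$ the \emph{eigenvalues of $v$ relative to $x$}. By G{\aa}rding's theorem \cite{Gar}, the vectors with positive eigenvalues form an open convex cone $C(p)$, and $p$ is hyperbolic in every direction of $C(p)$, with the same cone. The closure of $C(p)$ consists of the vectors with nonnegative eigenvalues. A point of the closure lies in $C(p)$ exactly when $p$ does not vanish there. We will use the positive semidefinite quadratic form
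$$Q_{p,x}(v)=-\partial_v^2\log p(x)=\sum_j\mu_j^2 .$$

Following \cite{G05}, a form $q$ of degree $n$ in $n$ variables is \emph{$P$-hyperbolic} if it is hyperbolic in the direction $\one=(1,\dots,1)$ and $C(q)$ contains the positive orthant. Equivalently, $q$ is real stable with nonnegative coefficients. Put
$$M(q)=\frac{\partial^n q}{\partial x_1\cdots\partial x_n},\qquad
\Cp(q)=\inf_{x>0}\frac{q(x)}{x_1\cdots x_n},\qquad
\gamma_n=\frac{n!}{n^n}=\prod_{m=1}^nG(m),$$
where $G(m)=(1-1/m)^{m-1}$ and $G(1)=1$. Throughout, $q$ is $P$-hyperbolic, $n\ge2$ and $\Cp(q)>0$. Gurvits \cite{G05,G08} proved that the polynomials
$$q_m(x_1,\dots,x_m)=\partial_{m+1}\cdots\partial_nq\,(x_1,\dots,x_m,0,\dots,0)$$
are $P$-hyperbolic, and that the \emph{excess}
$$\Ex=\Ex(q)=\log\frac{M(q)}{\gamma_n\Cp(q)}$$
is nonnegative. Our subject is the size of $\Ex$.

We need the solution of the Lax conjecture.

\begin{fact}[\cite{HV,LPR}]\label{lax}
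Let $p$ be hyperbolic of degree $m$, let $x\in C(p)$, and let $u,v$ be real vectors. There are real symmetric $m\times m$ matrices $U,V$ such that
$$p(rx+su+tv)=p(x)\det(rI+sU+tV).$$
\end{fact}

Such a representation covers only three directions. The next observation lets us add up information from different representations.

\begin{proposition}\label{lin}
Fix $p,x,u$ and a real function $f$ on the eigenvalues of $u$. Then $\ell_f(v)=\tr(f(U)V)$ does not depend on the choice of $U,V$, and it is linear in $v$. If $f\ge0$, then $\ell_f\ge0$ on the closure of $C(p)$.
\end{proposition}

\begin{proof}
Let $\Pi_\mu$ be the spectral projections of $U$. Then
$$\frac{\partial_vp(x+su)}{p(x+su)}=\sum_\mu\frac{\tr(\Pi_\mu V)}{1+s\mu}.$$
The left side is linear in $v$, and the functions $1/(1+s\mu)$ are linearly independent. This gives the first two claims. If $v$ is in the closed cone, then $V\succeq0$.
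\end{proof}

For $x>0$, let $\lambda^i(x)\in[0,1]^n$ list the eigenvalues of $x_ie_i$ relative to $x$, in decreasing order. Put
$$\Phi(x)=\log\frac{q(x)}{\Cp(q)\,x_1\cdots x_n}\ge0 .$$
Square roots and products of vectors are taken coordinatewise, and $\|\cdot\|$ is the Euclidean norm.

\begin{proposition}\label{hell}
For all $x,y>0$,
$$\sum_{i=1}^n\Big\|\sqrt{\lambda^i(x)}-\sqrt{\lambda^i(y)}\Big\|^2\le\log\frac{q(x)q(y)}{q(\sqrt{xy})^2}\le\Phi(x)+\Phi(y).$$
\end{proposition}

\begin{proof}
The second inequality says that $\Phi(\sqrt{xy})\ge0$. For the first, rescale the variables so that $y=\one$. Apply Fact \ref{lax} at the point $\one$ to the pair $(x,e_i)$, obtaining $X\succ0$ and $A_i\succeq0$. The vectors $\sqrt{\lambda^i(\one)}$ and $\sqrt{\lambda^i(x)}$ list the singular values of $A_i^{1/2}$ and of $\sqrt{x_i}\,X^{-1/2}A_i^{1/2}$. By Mirsky's inequality, their squared distance is at most the squared Frobenius distance of these matrices, namely
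$$\tr A_i-2\sqrt{x_i}\,\tr(X^{-1/2}A_i)+x_i\tr(X^{-1}A_i).$$
By Proposition \ref{lin}, the sum over $i$ is $2n-2\tr(X^{-1/2}Y)$, where $X,Y\succ0$ now represent the pair $(x,\sqrt x)$. The matrix $Z=X^{-1/4}YX^{-1/4}$ satisfies $\tr Z\ge n+\log\det Z$. So the sum is at most $\log\det X-2\log\det Y$, as claimed.
\end{proof}

Thus $\lambda^i(x)$ has a limit as $\Phi(x)\to0$, whether or not the capacity is attained.

\begin{definition}
The \emph{spectra} of $q$ are the vectors $\lambda^i=\lim_{\Phi(x)\to0}\lambda^i(x)$. We put
$$\sigma_i=\|\lambda^i-\one/n\|^2,\qquad \sigma_i(x)=\|\lambda^i(x)-\one/n\|^2,\qquad \Delta=\Delta(q)=\sum_{i=1}^n\sigma_i .$$
\end{definition}

Write $H_i(x)=\|\sqrt{\lambda^i(x)}-\sqrt{\lambda^i}\|$. All entries lie in $[0,1]$, so Proposition \ref{hell} gives
\begin{equation}\label{H}
\sum_iH_i(x)^2\le\Phi(x),\qquad \big|\sqrt{\sigma_i(x)}-\sqrt{\sigma_i}\big|\le2H_i(x).
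\end{equation}

\begin{remark}\label{pert}
For $\eta>0$, the polynomial $q^\eta(x)=q(x+\eta(\sum_i x_i)\one)$ is $P$-hyperbolic. Its coefficients are all positive and dominate those of $q$. Capacity is monotone and upper semicontinuous in the coefficients, so $\Cp((q^\eta)_m)\to\Cp(q_m)$ for every $m$ as $\eta\to0$. For fixed $x$, the quantities $\lambda^i(x)$ and $\Phi(x)$ converge as well. Taking $\Phi(x)$ small in (\ref{H}), we see that the spectra of $q^\eta$ tend to those of $q$.

The capacity of $q^\eta$ is attained, and at a minimizer $\sum_j\lambda^i_j(x)=x_i\partial_i\log q^\eta(x)=1$. Hence every $\lambda^i$ is a probability vector.
\end{remark}

If $q(\one)=1$ and $\nabla q(\one)=\one$, then $\Cp(q)=1$, $\lambda^i=\lambda^i(\one)$ and $\Delta=n-1-\sum_i\partial_i^2q(\one)$. Two cases are of particular interest.
\begin{itemize}
\item We call $q$ \emph{determinantal} if $q=\det(\sum_ix_iA_i)$ with hermitian $A_i\succeq0$, $\tr A_i=1$ and $\sum_iA_i=I$. Then $M(q)$ is the mixed discriminant, $\lambda^i$ is the spectrum of $A_i$, and $\Delta=\sum_i\|A_i-I/n\|_F^2$.
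\item If the $A_i$ are diagonal, their diagonals are the columns of a doubly stochastic matrix $A$. Then $M(q)=\per A$ and $\Delta=\|A-J_n\|_F^2$, where $J_n$ has all entries $1/n$.
\end{itemize}

\section{Main Theorem}

Below, $C$ and the constants in $O(\cdot)$ are absolute.

\begin{theorem}\label{main}
Let $q$ be a $P$-hyperbolic polynomial of degree $n$ with $\Cp(q)>0$.
\begin{enumerate}
\item We have
$$M(q)\ge\frac{n!}{n^n}\Cp(q)\exp\Big(\frac{\Delta(q)}{300}\Big).$$
\item If $1/n\le\delta\le1$, then
$$M(q)\ge\frac{n!}{n^n}\Cp(q)\exp\Big(\big(\tfrac12-C\delta^{1/8}\big)\sum_{i=1}^n\min(\sigma_i,\delta)\Big).$$
\item If $q$ is determinantal, then
$$M(q)\ge\frac{n!}{n^n}\exp\Big(\big(\tfrac12-Cn^{-1/32}\big)\Delta(q)\Big).$$
\end{enumerate}
The number $\frac12$ cannot be increased in part 2 or in part 3.
\end{theorem}

The closest earlier results concern permanents. Lavi \cite[Theorem 1.2]{Lavi} proved $\Ex\ge(\frac1{2n}+\frac1{3n^2})\Delta$, using a one-column estimate implicit in \cite{LS}. The Bethe bound of Schrijver and Gurvits \cite{Sch,G11} gives $\Ex\ge\frac12\Delta-\frac12\log n-O(1)$, and the method of \cite{AO,SV} extends this to mixed discriminants. That estimate is good for $\Delta\gg\log n$, but it says nothing about polynomials near the minimum.

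For general $P$-hyperbolic polynomials, the known refinements depend on the degrees in the individual variables \cite{G05,G08} or describe the case of equality \cite{G08,GL26}. The degree bounds give no gain when all degrees equal $n$, whereas part 1 can then gain a factor exponential in $n$.

\subsection{Auxiliary Results}

For a probability vector $\nu\in\mathbb R^m$, $m\ge2$, put
$$\Psi(\nu)=\sum_j(1-\nu_j)\log(1-\nu_j)-\log G(m),\qquad P(\nu)=\sum_j\nu_j\prod_{l\ne j}(1-\nu_l).$$

\begin{proposition}\label{one}
We have $\log(P(\nu)/G(m))\ge\Psi(\nu)$ and
$$\frac{\|\nu-\one/m\|^2}{2}\le\Psi(\nu)\le\frac{\|\nu-\one/m\|^2}{2(1-\max_j\nu_j)} .$$
\end{proposition}

\begin{proof}
The first claim is the weighted AM--GM inequality with weights $\nu_j$, as in \cite[Proposition 2.2]{G05}. The second is Taylor's formula at $\one/m$, since $(1-t)\log(1-t)$ has second derivative $1/(1-t)$.
\end{proof}

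For the rest of this subsection all coefficients of $q$ are positive. We begin by running Gurvits's induction backwards. This turns it into an identity at a single point $x$. Write $x^{(m)}=(x_1,\dots,x_m)$ and $Q_m=Q_{q_m,x^{(m)}}$, and pad vectors with zeros when necessary. For $2\le i\le n$ put
$$v_i=x_ie_i-\frac{x^{(i-1)}}{i-1},\qquad D_i=Q_i(v_i).$$

\begin{lemma}\label{traj}
There is a point $x>0$ with the following properties. For $2\le m\le n$, the eigenvalues of $x_me_m$ relative to $x^{(m)}$, for the polynomial $q_m$, form a probability vector $\nu^m$. The numbers $g_m=\log(P(\nu^m)/G(m))$ satisfy
\begin{equation}\label{id}
\log\frac{\gamma_m\,q_m(x^{(m)})}{\gamma_n\Cp(q)\,x_1\cdots x_m}=\Phi(x)+\sum_{l>m}g_l\qquad(1\le m\le n).
\end{equation}
In particular, $\Ex=\Phi(x)+\sum_{m=2}^ng_m$. Moreover,
\begin{equation}\label{Dg}
\Big(\frac{m-1}m\Big)^2D_m=\|\nu^m-\one/m\|^2\le2g_m .
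\end{equation}
\end{lemma}

\begin{proof}
Put $x_1=1$, and suppose that $y=x^{(m-1)}$ has been chosen. Since the coefficients are positive, $y\in C(q_m)$ and
$$q_m(y+te_m)=q_m(y)\prod_{j=1}^m(1+ta_j),\qquad a_j>0 .$$
Choose $x_m>0$ so that the numbers $\nu_j=x_ma_j/(1+x_ma_j)$ add up to $1$. These are the eigenvalues of $x_me_m$ relative to $x^{(m)}$. As $q_{m-1}(y)=q_m(y)\sum_j a_j$, we get
$$x_m\,q_{m-1}(y)=P(\nu)\,q_m(x^{(m)}).$$
This gives (\ref{id}), and the case $m=1$ is the formula for $\Ex$. The eigenvalues of $v_m$ relative to $x^{(m)}$ are
\begin{equation}\label{d}
d_j=\nu_j-\frac{1-\nu_j}{m-1}=\frac m{m-1}\Big(\nu_j-\frac1m\Big).
\end{equation}
Now (\ref{Dg}) follows from Proposition \ref{one}.
\end{proof}

Fix this point $x$. The gain $g_i$ controls $Q_i(v_i)$, but the spectra of $q$ are related to $Q_n(v_i)$. The next lemma is the heart of the proof. It shows that one differentiation can decrease all the remaining forms together only by a multiple of its own gain, apart from a factor $1-O(m^{-2})$.

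\begin{lemma}\label{transport}
Let $12\le k<n'\le n$ and $0<\theta\le1$. Put $L=1+2(n-1-k)/k$ and $\kappa=1-10/(k-1)$. Then
\begin{align}
\kappa\sum_{i>k}Q_n(v_i)&\le(1+10L)\sum_{m>k}D_m,\label{Ta}\\
\kappa\sum_{k<i\le n'}\min(Q_n(v_i),\theta)&\le\sum_{k<m\le n'}D_m+55L\sqrt\theta\sum_{m>k}D_m .\label{Tb}
\end{align}
\end{lemma}

\begin{proof}
Fix $m>k$ and keep the notation $y,a_j,\nu_j,d_j$ of the previous proof, so that $D_m=\sum_j d_j^2$. Put $\alpha_m=10/(m-1)^2$ and $w_j=a_j/\sum_la_l$. For each $k<i<m$, apply Fact \ref{lax} to $q_m$ at $y$ and the pair $(e_m,v_i)$. We may take $U=\mathrm{diag}(a_j)$. Call the second matrix $V_i$.

\emph{Step 1: one direction.} Write $V=V_i$. Since $(I+x_mU)^{-1}=\mathrm{diag}(1-\nu_j)$,
$$Q_m(v_i)=\sum_{j,l}(1-\nu_j)(1-\nu_l)V_{jl}^2\le W:=\sum_j(1-\nu_j)^2(V^2)_{jj}.$$
Also $q_{m-1}(y+tv_i)=q_m(y)\det(I+tV)\tr(U(I+tV)^{-1})$. Differentiating the logarithm twice gives
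\begin{equation}\label{Qr}
Q_{m-1}(v_i)=\sum_j(1-2w_j)(V^2)_{jj}+\Big(\sum_jw_jV_{jj}\Big)^2 .
\end{equation}
The $w_j$ are proportional to the numbers $\nu_j/(1-\nu_j)$, whose sum is at least $1$. Hence $w_j\le\min(1,\nu_j/(1-\nu_j))\le\nu_j+2\nu_j^2$. By (\ref{d}),
$$(1-\nu_j)^2-(1-2w_j)\le5\nu_j^2\le10d_j^2+\alpha_m(1-\nu_j)^2 .$$
Multiply by $(V^2)_{jj}$ and sum over $j$. This yields
\begin{equation}\label{step}
(1-\alpha_m)Q_m(v_i)\le(1-\alpha_m)W\le Q_{m-1}(v_i)+10\sum_jd_j^2(V_i^2)_{jj}.
\end{equation}

\emph{Step 2: summing over the directions.} The vectors $y-v_i$ and $v_i+y/(i-1)$ have nonnegative coordinates. So the eigenvalues of $V_i$ lie in $[-1/(i-1),1]$, and $|V_i|\preceq V_i+(2/k)I$, where $|V|=(V^2)^{1/2}$. Let $f\ge0$. Since $v_i\le x_ie_i$ coordinatewise, Proposition \ref{lin} gives
\begin{equation}\label{row}
\sum_{k<i<m}\sum_jf(a_j)|V_i|_{jj}\le\sum_{k<i<m}\Big(\ell_f(x_ie_i)+\frac2k\ell_f(y)\Big)\le L\,\ell_f(y)=L\sum_jf(a_j).
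\end{equation}
Both $d_j^2$ and $w_j$ are of the form $f(a_j)$. As $V_i^2\preceq|V_i|$, inequalities (\ref{step}) and (\ref{row}) give
\begin{equation}\label{sa}
(1-\alpha_m)\sum_{k<i<m}Q_m(v_i)\le\sum_{k<i<m}Q_{m-1}(v_i)+10LD_m .
\end{equation}

\emph{Step 3: truncation.} We claim that for every set $I$ of indices $k<i<m$,
\begin{equation}\label{sb}
(1-\alpha_m)\sum_{i\in I}\min(Q_m(v_i),\theta)\le\sum_{i\in I}\min(Q_{m-1}(v_i),\theta)+55L\sqrt\theta\,D_m .
\end{equation}
Only indices with $Q_{m-1}(v_i)<\theta$ can cause a loss. For those with $\|V_i\|_F\le3\sqrt\theta$, we have $V_i^2\preceq3\sqrt\theta\,|V_i|$. By (\ref{step}) and (\ref{row}), their total loss is at most $30L\sqrt\theta D_m$.

Call the others exceptional, and put $\tau_i=\sum_jw_j|V_i|_{jj}$. For an exceptional $i$, (\ref{Qr}) gives
$$\|V_i\|_F^2<\theta+2\sum_jw_j(V_i^2)_{jj}\le\theta+2\tau_i\|V_i\|_F,$$
so $\tau_i>\sqrt\theta$. By (\ref{row}), $\sum_i\tau_i\le L$. Thus there are at most $L/\sqrt\theta$ exceptional indices, and each loses at most $\theta$. If there is one at all, the first inequality in the last display forces $w_j>4/9$ for some $j$. Then $\nu_j>4/13$ and $d_j>1/5$, so $D_m>1/25$. The exceptional loss is therefore at most $25L\sqrt\theta D_m$, which proves (\ref{sb}).

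Finally, add the term $i=m$ to (\ref{sa}), and to (\ref{sb}) when $m\le n'$. This costs at most $D_m$. Iterate over $m=k+1,\dots,n$ and use $\prod_{m>k}(1-\alpha_m)\ge\kappa$.
\end{proof}

\begin{proposition}\label{helm}
Let $T=\sum_i\sigma_i(x)$ and $1\le k<n$. Then
$$\sum_{i>k}Q_n(v_i)\ge\sum_{i>k}\sigma_i(x),\qquad \sqrt{Q_n(v_i)}\le\sqrt{\sigma_i(x)}+\sqrt{T/k}\quad(i>k).$$
\end{proposition}

\begin{proof}
Put $z_i=x_ie_i-x/n$. Then $Q_n(z_i)=\sigma_i(x)$, $\sum_iz_i=0$ and $v_i=z_i-\frac1{i-1}\sum_{l<i}z_l$. The second claim follows from the triangle inequality and the convexity of $Q_n$. For the first, use Helmert's identity
$$\sum_{i=2}^m\frac{i-1}iQ_n(v_i)=\sum_{i\le m}Q_n(z_i)-\frac1mQ_n\Big(\sum_{i\le m}z_i\Big),$$
and subtract the case $m=k$ from the case $m=n$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of part 1]
By Remark \ref{pert}, we may assume that all coefficients are positive. Order the variables so that $\sigma_1\le\dots\le\sigma_n$, and take $x$ from Lemma \ref{traj}. Write $\Phi=\Phi(x)$ and $g=\sum_m g_m$, so that $\Ex=\Phi+g$.

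By (\ref{Dg}), $\sigma_n(x)\le2g$. By (\ref{H}) and the Cauchy--Schwarz inequality,
$$\Delta/n\le\sigma_n\le\big(\sqrt{2g}+2\sqrt\Phi\big)^2\le6\Ex .$$
This settles $n\le50$.

For $n\ge51$, take $k=\lfloor n/2\rfloor\ge25$. Then $L\le3$, $\kappa\ge7/12$, and $D_m\le2(26/25)^2g_m$ for $m>k$. Proposition \ref{helm} and (\ref{Ta}) give $\sum_{i>k}\sigma_i(x)\le120g$. Using (\ref{H}) again,
$$\Delta/2\le\sum_{i>k}\sigma_i\le\big(\sqrt{120g}+2\sqrt\Phi\big)^2\le124\Ex .\qedhere$$
\end{proof}

We prove part 2 in a stronger form, in which a few variables may be set aside.

\begin{lemma}\label{key}
Let $\eps>0$ be smaller than a suitable absolute constant, and put $\delta=\eps^8$. Suppose that $n\ge1/\delta$ and $(1-\delta)n\le n'\le n$. Then
$$(1+C\eps)\,\Ex\ \ge\ \Gamma+\frac12\sum_{i\le n'}\min(\sigma_i,\delta),\qquad\text{where}\quad\Gamma=\log\frac{\gamma_{n'}\Cp(q_{n'})}{\gamma_n\Cp(q)} .$$
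\end{lemma}

\begin{proof}
We may again assume that all coefficients are positive, and also that $\sigma_1\le\dots\le\sigma_{n'}$. Take $x$ from Lemma \ref{traj}. By (\ref{id}), $\Ex\ge\Gamma+\sum_{m\le n'}g_m$. So it suffices to show that
\begin{equation}\label{goal}
\sum_{i\le n'}\min(\sigma_i,\delta)\le2\sum_{m\le n'}g_m+O(\eps)\Ex .
\end{equation}
This is clear if $\eps\Ex\ge n\delta$, so assume that $\Ex\le\eps^7n$. By part 1 and (\ref{H}),
$$T=\sum_i\sigma_i(x)\le2\Delta+8\Phi(x)=O(\Ex)=O(\eps^7n).$$

Take $k=\lceil\eps n\rceil$ and $\theta=\eps^4$. Then $L\sqrt\theta=O(\eps)$ and $\kappa=1-O(\eps)$, and $D_m\le(2+O(\eps))g_m$ for $m>k$. Hence (\ref{Tb}) gives
\begin{equation}\label{k1}
\sum_{k<i\le n'}\min(Q_n(v_i),\theta)\le2\sum_{m\le n'}g_m+O(\eps)\Ex .
\end{equation}

Let $I$ be the set of $k<i\le n'$ with $\sigma_i(x)\le\theta/4$, and let $B$ be the set of all other indices $i>k$. Then
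$$|B|\le\delta n+4T/\theta=O(\eps^2k),\qquad \sqrt{T/k}=O(\eps^3).$$
By Proposition \ref{helm}, $Q_n(v_i)\le\theta$ for $i\in I$, and
$$\sum_{i\in B}Q_n(v_i)\le\sum_{i\in B}\sigma_i(x)+T\Big(2\sqrt{|B|/k}+|B|/k\Big).$$
Subtract this from the first inequality of that proposition. We obtain
\begin{equation}\label{k2}
\sum_{i\in I}\sigma_i(x)\le\sum_{i\in I}\min(Q_n(v_i),\theta)+O(\eps)\Ex .
\end{equation}

Next we pass from $\sigma_i(x)$ to $\sigma_i$. Let $i\in I$ and $H_i=H_i(x)$. The entries of $\lambda^i(x)$ are at most $1/n+\eps^2/2\le\eps^2$, so $\|\lambda^i-\lambda^i(x)\|\le2\eps H_i+H_i^2$. Treating the cases $H_i\le\eps$ and $H_i>\eps$ separately, we find
$$\min(\sqrt{\sigma_i},\sqrt\delta)\le\sqrt{\sigma_i(x)}+3\eps H_i .$$
Square, sum, and use $\sum_i H_i^2\le\Phi(x)\le\Ex$. This gives
\begin{equation}\label{k3}
\sum_{i\in I}\min(\sigma_i,\delta)\le\sum_{i\in I}\sigma_i(x)+O(\eps)\Ex .
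\end{equation}

It remains to bound the terms of (\ref{goal}) outside $I$. By the ordering, the indices $i\le k$ contribute at most $(k/n')\Delta=O(\eps)\Ex$. The indices with $\sigma_i(x)>\theta/4$ contribute at most $4\delta T/\theta=O(\eps)\Ex$. Together with (\ref{k1})--(\ref{k3}), this proves (\ref{goal}).
\end{proof}

Part 2 is the case $n'=n$, in which $\Gamma=0$. For $\delta$ bounded away from zero, it follows from $\Ex\ge0$ once $C$ is large. Part 3 follows from Theorem \ref{rank} below, because $\Psi(\lambda^i)\ge\sigma_i/2$. The last assertion of the theorem is shown by the following example.

\begin{example}\label{der}
Let $Z_n$ have zero diagonal and all other entries $1/(n-1)$. Then $\sigma_i=\frac1{n(n-1)}$ and $\Delta=\frac1{n-1}$. Counting derangements gives
$$\frac{\per Z_n}{\gamma_n}=\Big(1-\frac1n\Big)^{-n}\sum_{j=0}^n\frac{(-1)^j}{j!}=\exp\Big(\frac1{2n}+O(n^{-2})\Big).$$
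Thus $\Ex=(\frac12+o(1))\Delta$. Some error term is needed in part 3, since $Z_3$ has $\Ex=\log(9/8)<1/4=\Delta/2$.
\end{example}

\begin{remark}
The differentiation scheme and the entropic inequality behind Lemma \ref{traj} are due to Gurvits \cite{G05}. Reading off the diagonal of one direction in the eigenbasis of another, as in Proposition \ref{lin}, is the idea of the productization method of Gurvits and Leake \cite{GL21}. The one-column argument of \cite{Lavi} keeps the gain from a single differentiation, which is why it has a factor $1/n$. Lemma \ref{transport} and Proposition \ref{hell} allow us to keep the gains from almost all of them.
\end{remark}

\subsection{Small Rank Lower Bound}

Let $R_i$ be the rank of $e_i$, that is, the degree of $q$ in $x_i$. We treat two settings together, by attaching to each variable a probability vector $\rho^i\in\mathbb R^n$.
\begin{itemize}
\item[(R)] The polynomial $q$ is arbitrary, and $\rho^i$ is uniform on $R_i$ coordinates.
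\item[(D)] The polynomial $q$ is determinantal, and $\rho^i=\lambda^i$.
\end{itemize}
In both settings $\|\rho^i-\one/n\|^2\le\sigma_i$; in (R) this holds because $\lambda^i$ has at most $R_i$ nonzero entries. Put $\beta_i=\Psi(\rho^i)\ge0$ and $\beta=\sum_i\beta_i$. In (R), $\beta_i=\log(G(R_i)/G(n))$.

The next lemma is known. Setting (R) is from \cite{G05}, and the argument for (D) is that of \cite{AO,SV}.

\begin{lemma}\label{known}
In both settings, for every order of the variables and every $0\le m\le n$,
$$\Cp(q_m)\ge\Cp(q)\prod_{i>m}G(n)e^{\beta_i},$$
where $\Cp(q_0)=M(q)$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.13]{G05}, eliminating a variable of degree $d$ multiplies the capacity by at least $G(d)$. Degrees do not increase and $G$ is decreasing. This proves (R).

For (D), take spectral decompositions $A_i=\sum_j\lambda^i_ju_{ij}u_{ij}^*$ and put
$$F(z)=\det\Big(\sum_{i,j}z_{ij}\lambda^i_ju_{ij}u_{ij}^*\Big).$$
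This polynomial is homogeneous, multiaffine and real stable, with nonnegative coefficients. Since $F(\one)=1$ and $\partial_{ij}F(\one)=\lambda^i_j$, the AM--GM inequality gives $F(z)\ge\prod z_{ij}^{\lambda^i_j}$ for $z>0$. To eliminate block $i$, apply $\sum_j\partial_{ij}$ and set all $z_{ij}$ in that block to zero. This preserves the listed properties of the polynomial \cite{Wag}.

Fix positive values outside the block being eliminated, and let $f(z)$ be the resulting function of that block. It suffices to show that, for a probability vector $\nu$ and $K>0$,
$$f(z)\ge K\prod_jz_j^{\nu_j}\ \text{ for all }z>0\quad\Longrightarrow\quad\sum_j\partial_jf(0)\ge K\prod_j(1-\nu_j)^{1-\nu_j}.$$
Replacing $f(z)$ by $f(z+\eta\one)$ and letting $\eta\to0$ at the end, we may assume that $f(0)>0$. By Fact \ref{lax}, $\partial_j\partial_l\log f=-\tr(UV)\le0$. Hence $f(z)\le f(0)\prod_j(1+c_jz_j)$, where $c_j=\partial_jf(0)/f(0)$. Minimizing over each $z_j$ gives
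$$K\prod_j(1-\nu_j)^{1-\nu_j}\le f(0)\prod_j(c_j/\nu_j)^{\nu_j}\le f(0)\sum_jc_j .$$
Now eliminate the blocks $i>m$ and set $z_{ij}=x_i$ in the others.
\end{proof}

\begin{theorem}\label{rank}
In both settings, $\Ex\ge(1-Cn^{-1/32})\beta$. In particular, every $P$-hyperbolic polynomial of positive capacity satisfies
$$M(q)\ge\frac{n!}{n^n}\Cp(q)\prod_{i=1}^n\Big(\frac{G(R_i)}{G(n)}\Big)^{1-Cn^{-1/32}}.$$
\end{theorem}

\begin{proof}
We may assume that $n$ is large. We use the bounds $e^{-1}\le G(m)\le e^{-1+1/m}$ and $\gamma_n\le e\sqrt n\,e^{-n}$. Lemma \ref{known} with $m=0$ gives $\Ex\ge\beta-1-\frac12\log n$, which is enough if $\beta\ge\sqrt n$.

Suppose that $\beta<\sqrt n$, and put $\delta=2n^{-1/4}$. At most $4\sqrt n/\delta=\delta n$ indices have $\beta_i>\delta/4$. Place them last, as $n'+1,\dots,n$. By Lemma \ref{known},
$$\Gamma\ge\sum_{i>n'}\Big(\beta_i-\log\frac{G(i)}{G(n)}\Big)\ge\sum_{i>n'}\Big(\beta_i-\frac2n\Big)\ge\Big(1-\frac8{\delta n}\Big)\sum_{i>n'}\beta_i .$$
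For $i\le n'$, Proposition \ref{one} gives $\|\rho^i-\one/n\|^2\le\delta/2$. So the entries of $\rho^i$ are $O(\sqrt\delta)$, and the same proposition gives
$$\beta_i\le\big(\tfrac12+O(\sqrt\delta)\big)\min(\sigma_i,\delta).$$
Now apply Lemma \ref{key} with $\eps=\delta^{1/8}$.
\end{proof}

\begin{corollary}\label{percor}
Let $A$ be a doubly stochastic $n\times n$ matrix, and put $B(A)=\prod_{i,j}(1-A_{ij})^{1-A_{ij}}$. Then
$$\frac{\per A}{\per J_n}\ge e^{\|A-J_n\|_F^2/300}\qquad\text{and}\qquad\frac{\per A}{\per J_n}\ge\Big(\frac{B(A)}{B(J_n)}\Big)^{1-Cn^{-1/32}}.$$
\end{corollary}

If all ranks are at most $k$, then \cite[Theorem 2.14]{G05} gives $\Ex\ge\sum_{m=k+1}^n\log(G(k)/G(m))$. For $k=o(n)$, this is already right to first order. For $k=n/2$ it tends to $(1-\log2)/2$, while Theorem \ref{rank} gives $\frac12-o(1)$. For $k=n-1$ the two bounds are asymptotic to $1/(2n^2)$ and $1/(2n)$. We show below that Theorem \ref{rank} is right to first order for every $k<n$.

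\section{Applications}

The Main Theorem confines matrices of small permanent to a ball whose radius does not depend on $n$. We now show that the permanent is strictly convex on such a ball. Related estimates for subpermanents appear in \cite{HN,Lavi}.

\begin{lemma}\label{conv}
There is an absolute constant $r_0>0$ with the following property. On real matrices $E$ with zero row and column sums and $\|E\|_F\le r_0$, the function $f(E)=\per(J_n+E)/\gamma_n$ is strictly convex, and
$$f(E)=1+\frac n{2(n-1)}\|E\|_F^2+O(\|E\|_F^3).$$
\end{lemma}

\begin{proof}
Let $E$ be complex with zero row and column sums. Let $S_k(E)$ be the sum of its $k\times k$ subpermanents. Then
$$f(E)=\sum_{k=0}^n\frac{n^k(n-k)!}{n!}S_k(E),\qquad\frac{n^k(n-k)!}{n!}\le e^k .$$
Also $S_0=1$, $S_1=0$ and $S_2=\frac12\sum_{i,j} E_{ij}^2$.

Let $\xi_j=2e^{\mathrm i\phi_j}$, where the $\phi_j$ are independent with density $(1+\cos\phi)/2\pi$. Then $\mathbb E\xi_j=1$ and $\mathbb E\xi_j^l=0$ for $l\ge2$. Put $y=E\xi=E(\xi-\one)$. Since $\sum_i y_i=0$ and $|1+y_i|\le\exp(\mathrm{Re}\,y_i+|y_i|^2/2)$,
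$$\Big|\sum_kS_k(E)\Big|=\Big|\mathbb E\prod_i(1+y_i)\Big|\le\mathbb E\,e^{\|y\|^2/2}=\mathbb E\,e^{\mathrm{Re}(\zeta^*y)} .$$
Here $\zeta$ is an independent standard Gaussian vector in $\mathbb R^{2n}=\mathbb C^n$. By Hoeffding's lemma, applied to each $\xi_j$, the right side is at most
$$\mathbb E\,e^{2\|E^*\zeta\|^2}=\det(I-4EE^*)^{-1}\le(1-4\|E\|_F^2)^{-1}\le2\qquad\text{for }\|E\|_F\le1/3 .$$
Cauchy's estimate now gives $|S_k(E)|\le2(3\|E\|_F)^k$. So $|f|\le4$ on the complex ball of radius $1/(6e)$. On the ball of half that radius, the third derivatives of $f$ in unit directions are therefore $O(1)$. The real Hessian at $0$ is $\frac n{n-1}$ times the identity, and both claims follow.
\end{proof}

A conjecture from Minc's list of open problems states that $Z_n$ uniquely minimizes the permanent among doubly stochastic matrices with zero diagonal; see \cite{LM,CW}.

\begin{theorem}\label{minc}
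There is an absolute constant $r>0$ with the following property. If a closed convex set $K$ of doubly stochastic matrices contains a matrix within Frobenius distance $r$ of $J_n$, then the permanent has exactly one minimizer on $K$. In particular, the zero diagonal conjecture holds for all $n\ge1+r^{-2}$.
\end{theorem}

\begin{proof}
By Lemma \ref{conv}, we can choose $r$ so that $f\le e^{r_0^2/300}$ on the ball of radius $r$. By Corollary \ref{percor}, every minimizer on $K$ then lies within distance $r_0$ of $J_n$. Strict convexity gives uniqueness.

The matrices with zero diagonal form such a set $K$ when $\|Z_n-J_n\|_F^2=1/(n-1)\le r^2$. The unique minimizer is invariant under simultaneous permutations of rows and columns, so it is $Z_n$.
\end{proof}

Our second application is the exact asymptotics of the small rank problem.

\begin{theorem}
As $n\to\infty$, uniformly for $1\le k<n$,
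$$\inf\{\Ex(q):R_1,\dots,R_n\le k\}=(1+o(1))\,n\log\frac{G(k)}{G(n)} .$$
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{rank}. For the upper bound, put $b=n\log(G(k)/G(n))$. By Proposition \ref{one}, $b\ge\frac12(n/k-1)$. Passing to subsequences, we may assume that $k/n$ converges.

Suppose that $k/n\to0$. Take the elementary symmetric polynomial of degree $n$ in $kn$ variables, which is real stable. Substitute each $x_i$ for $k$ of the variables and divide by $\binom{kn}n$. The result has capacity $1$ and $M=k^n/\binom{kn}n$. Hence
$$\Ex=-\sum_{j<n}\log\Big(1-\frac j{kn}\Big)\le n(1+\log G(k))\le b+1,$$
and $b\to\infty$.

Otherwise, let $A$ be the circulant matrix with entries $1/k$ on a $k$-element set of residues modulo $n$. Put $E=A-J_n$, so that $\|E\|_F^2=n/k-1$. If $k/n\to1$, Lemma \ref{conv} gives $\Ex=(\frac12+o(1))\|E\|_F^2$. If the limit lies in $(0,1)$, choose the residues at random. By Hoeffding's inequality, some choice has $\|E\|_{\rm op}=O(\sqrt{n\log n}/k)=o(1)$. McCullagh's formula \cite{McC}, rederived in \cite{DW}, states that
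$$\per A=(1+o(1))\,\gamma_n\det(I-E^TE)^{-1/2}$$
for doubly stochastic $A$ with entries $O(1/n)$ and with $\|E\|_{\rm op}$ bounded away from $1$. So again $\Ex=(\frac12+o(1))\|E\|_F^2\le(1+o(1))b$.
\end{proof}

\section{Open Problems}

\begin{problem}
Does $\Ex\ge(\frac12-o(1))\Delta$ hold for all $P$-hyperbolic polynomials? We have proved this when $q$ is determinantal, and when $\max_i\sigma_i=o(1)$, but not in general. By the proof of Theorem \ref{rank}, it would suffice to establish Lemma \ref{known} with $\rho^i=\lambda^i$ for every $q$. The obstacle is that a general hyperbolic polynomial offers no decomposition of $e_i$ into directions of rank one.
\end{problem}

\begin{problem}
The best constant in part 1 of Theorem \ref{main} lies between $1/300$ and $2\log(9/8)$. Is it attained by $Z_3$? Good constants would also be needed to settle the zero diagonal conjecture for the finitely many $n$ that Theorem \ref{minc} leaves open.
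\end{problem}

\end{document}
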